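# Secure inputs against undetectable spoofing: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Liu, Bianchin and Pasqualetti (Automatica, 2020) states that a double integrator with a trusted range sensor is secure against spoofing exactly when it uses full radial thrust and avoids the base station. We show that both implications are false, so the theorem cannot be proved as stated. We then prove a corrected characterization, using only Taylor's inequality and the formula for acceleration in polar coordinates.

## 1. The problem and the previous result

We use the model of [1]. Identify the plane with $\mathbb C$, put the base station at $0$, and scale lengths so that $u_{\max}=1$. The time interval $I$ is $[0,T]$, or $[0,\infty)$ when $T=\infty$.

A *trajectory* is a $C^1$, piecewise $C^2$ curve $p:I\to\mathbb C$ whose input $\ddot p$ satisfies $|\ddot p|\le 1$. There are finitely many break points in each bounded interval. Statements about inputs are understood away from break points and the ends of $I$.

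The planner chooses a nominal trajectory $q$, written $p_{\mathrm n}$ in [1]. The attacker substitutes a trajectory $p$ with the same initial state. The attacker can falsify the position reading by adding $q-p$ to it, but cannot falsify the range reading $|p|^2$. Undetectable attacks therefore correspond exactly to trajectories $p$ with

$$p(0)=q(0),\qquad \dot p(0)=\dot q(0),\qquad |p|=|q|\ \text{ on } I .$$

Call such a $p$ a *twin* of $q$. As in [1], $q$ is **secure** if its only twin is $q$ itself.

The theorem "Secure control inputs" in [1, Section 5], on which that paper's planning method rests, reads as follows.

> **Published statement.** A trajectory $q$ is secure if and only if both of the following hold:
>
> (1) $\ddot q=\kappa\,q/|q|$ for some function $\kappa$ with values in $\{-1,1\}$;
>
> (2) $q$ never vanishes.

I know of no other proof of this statement and no earlier correction. The companion paper [2] concerns single integrators, a different model.

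The paper [1] also characterizes undetectable attacks by the identity $\ddot p\cdot p+|\dot p|^2=\ddot q\cdot q+|\dot q|^2$. That result is correct, and its proof there amounts to one sentence: $f=|p|^2-|q|^2$ has $f(0)=\dot f(0)=0$, so $f\equiv0$ if and only if $\ddot f\equiv 0$. Nothing below relies on any result of [1].

## 2. The published statement is false

**Counterexample.** Let

$$q(t)=e^{it},\qquad p(t)=e^{i\sin t}.$$

Since $\ddot q=-q$ and $|q|=1$, conditions (1) and (2) hold. Both curves start at $1$ with velocity $i$, both have modulus $1$, and

$$|\ddot p|^2=\cos^4t+\sin^2t\le 1 .$$

So $p$ is a twin of $q$, and $q$ is not secure on any horizon. At $t=\pi$ the robot is diametrically opposite its nominal position and has not detected the attack.

**The gap in [1].** The argument there shows that if the two states agree at an instant, then the two inputs agree at that instant. It then iterates over all instants. This step presumes uniqueness for a differential inequality that is not Lipschitz. On the unit circle, the angular velocity $h$ is constrained only by $|\dot h|\le\sqrt{1-h^4}$. Both $h=1$ and $h=\cos t$ satisfy this with $h(0)=1$.

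Section 5 shows that neither (1) nor (2) is necessary for security either.

## 3. The corrected theorem

Call the input *radial* if $\det(q,\ddot q)\equiv0$. Call $q$ **promptly secure** if its restriction to every interval $[0,\tau]\subseteq I$ is secure. This says that the robot is on its nominal path for as long as the readings have been nominal. It formalizes the aim stated in [1], that the robot "either follows the nominal precomputed path or readily detects the attack". Prompt security implies security.

**Theorem.** *For every trajectory $q$, on a finite or infinite horizon, the following are equivalent.*

**(a)** *$q$ is promptly secure.*

**(b)** *$q$ is secure and its input is radial.*

**(c)** *$q$ has these three properties:*

- *(i) it stays on one line through the origin;*
- *(ii) $|\ddot q|=1$ wherever $q\neq0$;*
- *(iii) if $q(s)=\dot q(s)=0$, then $q(t)=0$ for all $t\ge s$.*

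For trajectories that avoid the origin, the repair is one extra condition on the initial state:

$$\det\big(q(0),\dot q(0)\big)=0. \tag{3}$$

**Corollary.** *A trajectory satisfying (2) is promptly secure if and only if it satisfies (1) and (3). A trajectory satisfying (1) and (2) is secure if and only if it satisfies (3).*

The new results are the theorem, the corollary, and the counterexamples in Sections 2 and 5. Two ingredients have counterparts in [1]. That paper observes that (1) conserves angular momentum. It also uses the equality case of a norm inequality, applied to inputs. We apply that idea to positions, which avoids any question of uniqueness for differential inequalities.

## 4. Proof

### (c) implies (a)

Let $p$ be a twin of $q$ on $[0,\tau]$. Let $s$ be the largest time such that $p=q$ on $[0,s]$, and suppose that $s<\tau$. The two curves have the same position and velocity at $s$. These are not both zero, since otherwise (iii) would give $|p|=|q|=0$ after $s$.

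For small $\delta>0$, the point $c=q(s)+\delta\dot q(s)$ therefore satisfies $|c|>\delta^2/2$. By Taylor's inequality, both $p(s+\delta)$ and $q(s+\delta)$ lie in the disc

$$D=\{z:\ |z-c|\le\delta^2/2\},$$

which misses the origin. In particular $q\ne0$ just after $s$. By (i), (ii) and piecewise continuity, $\ddot q$ is there a constant unit vector along the line. Hence

$$q(s+\delta)=c\pm\frac{\delta^2}{2}\,\frac{c}{|c|}.$$

This is the unique point of $D$ farthest from, or nearest to, the origin. Since $p(s+\delta)\in D$ has the same modulus, it is the same point. This holds for all small $\delta$, contradicting the choice of $s$. ∎

### How to build a twin

Call $J=[s,s']\subset I$, with $s<s'$, *regular* if it contains no zero and no break point of $q$. On such an interval write $q=re^{i\theta}$. The angular momentum of $q$ is

$$H=r^2\dot\theta=\det(q,\dot q).$$

The radial and tangential components of $\ddot q$ are $\alpha=\ddot r-H^2/r^3$ and $\dot H/r$.

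Choose any $h\in C^1(J)$ with $h(s)=H(s)$. Put $p=q$ before $s$, and on $J$ put

$$p=e^{i\varphi}q,\qquad \varphi(t)=\int_s^t\frac{h-H}{r^2}.$$

Since $\varphi(s)=\dot\varphi(s)=0$, the curve $p$ is $C^1$. On $J$ it has modulus $r$ and angular momentum $h$, so the same polar formulas give

$$|\ddot p|^2=\Big(\alpha-\frac{h^2-H^2}{r^3}\Big)^2+\frac{\dot h^2}{r^2}. \tag{4}$$

If (4) is at most $1$ on $J$, then $p$ is a twin on $[0,s']$, and it differs from $q$ unless $h\equiv H$.

If also $h(s')=H(s')$, then $\dot\varphi(s')=0$. Keeping $\varphi$ constant after $s'$ then extends $p$ to a twin on all of $I$, because a fixed rotation preserves both $|q|$ and $|\ddot q|$.

### (a) implies (b)

We only need to show that the input is radial. Suppose that $\dot H=\det(q,\ddot q)$ is nonzero at some time $s$. Then $q(s)\neq0$, and $\alpha^2+\dot H^2/r^2\le1$ gives $|\alpha(s)|<1$.

Take $h$ to be the constant $H(s)$. Then (4) is less than $1$ at $s$, and hence on a short regular interval $[s,s']$. Since $h\not\equiv H$ there, $q$ is not secure on $[0,s']$. This contradicts (a). ∎

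### (b) implies (c)

*Property (iii).* If $q(s)=\dot q(s)=0$, replacing $q$ by $-q$ after $s$ gives a twin. Security forces $q=-q$ after $s$.

For the other two properties, we use the function $b(t)=(t-s)(s'-t)$ on a regular interval $J=[s,s']$. It vanishes at both ends, so the twins constructed below extend to all of $I$.

*Property (ii).* If (ii) fails, then $|\ddot q|<1$ throughout some regular $J$. Take $h=H+\varepsilon b$. As $\varepsilon\to0$, (4) converges uniformly to $|\ddot q|^2$. A small $\varepsilon>0$ therefore gives a twin other than $q$, a contradiction.

*Property (i).* Let $J$ be regular. The input is radial and has norm $1$, so on $J$ both $H$ and $\alpha\in\{-1,1\}$ are constant. Suppose that $H\neq0$. For small $\varepsilon>0$ define $h$, with the same sign as $H$, by

$$h^2=H^2+\varepsilon\alpha b^2. \tag{5}$$

Then $\dot h=\varepsilon\alpha b\dot b/h$, and (4) becomes

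$$|\ddot p|^2=1-\varepsilon b^2\left(\frac{2}{r^3}-\frac{\varepsilon b^2}{r^6}-\frac{\varepsilon\dot b^2}{h^2r^2}\right).$$

The bracket converges uniformly to $2/r^3>0$ as $\varepsilon\to0$. We again obtain a twin other than $q$, a contradiction.

Thus $H=0$ on every regular interval, and the direction of $q$ is constant on every interval where $q\ne0$. A zero $t_0$ of $q$ with $\dot q(t_0)\neq0$ is isolated. On both sides of it, $q$ lies on the line $\mathbb R\dot q(t_0)$, because $q(t)/(t-t_0)\to\dot q(t_0)$. So the line of motion is locally constant, hence constant, until the first time (if any) at which $q=\dot q=0$. From that time on, $q=0$ by (iii). ∎

### Proof of the corollary

Assume (2). If (c) holds, then (1) and (3) follow at once. Conversely, (1) makes $H$ constant, and (3) makes it zero. The direction of $q$ is then constant, so (c) holds. This proves the first assertion.

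Under (1) the input is radial, so security and prompt security coincide by the theorem. This gives the second assertion. ∎

## 5. Consequences and scope

**Condition (2) is not necessary.** For $T>1$, the trajectory $q(t)=(t^2-1)/2$ on the real axis crosses the origin at $t=1$. It satisfies (c), so it is secure, and even promptly secure.

**Condition (1) is not necessary.** For almost every initial state, it excludes all of the secure trajectories.

**Proposition.** *From every initial state that violates (3), and on every horizon, there is a secure trajectory. No secure trajectory from such a state satisfies (1).*

*Proof.* A secure trajectory with radial input satisfies (i), and hence (3). This proves the second assertion.

For existence, first let $T<\infty$. The point $c=q(0)+T\dot q(0)$ is nonzero because (3) fails. Use the constant input $a=c/|c|$. Then $q(T)$ is the unique point of the disc $|z-c|\le T^2/2$ farthest from the origin. Every twin $p$ ends in this disc with the same modulus, so $p(T)=q(T)$. Hence

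$$0=a\cdot\big(q(T)-p(T)\big)=\int_0^T(T-t)\,\big(1-a\cdot\ddot p(t)\big)\,dt .$$

Since $|\ddot p|\le1$, this forces $\ddot p=a$, and so $p=q$.

This argument uses only $c\neq0$. For $T=\infty$, repeat it in successive stages of length $1$ or $2$. Each stage starts away from the origin, so at least one of the two lengths gives $c\ne0$. By induction, a twin agrees with $q$ on every stage. ∎

**The numerical example of [1].** The trajectory presented as secure in [1, Section 5] has $q(0)=(1,1)$ and $\dot q(0)=(-1,1)$, so $H=2$ and the attack (5) applies. In that attack $h-H$ has one sign, so the final rotation angle $\varphi(s')$ is small but nonzero. Thus $p(T)\ne q(T)$. The maximal attack deviation, reported there as $0$, is positive.

**What is and is not classified.** The theorem classifies all promptly secure trajectories. Under the original definition of security, it classifies all secure trajectories with radial input, a class of inputs that contains every one proposed by (1). The proofs of (ii) and (iii) did not use radiality, so these two properties hold for every secure trajectory.

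I do not classify the remaining secure trajectories, such as those in the proposition. Along these, an attacker can cause a deviation that is detected only later.

No condition of the published kind can classify them. Conditions (1) and (2) pass from a trajectory to all its initial segments, and so does (c). Any condition with this property that guarantees security also guarantees prompt security, and therefore implies (c). So (c) is the weakest sufficient condition of that kind.

## References

[1] Y.-C. Liu, G. Bianchin and F. Pasqualetti, *Secure trajectory planning against undetectable spoofing attacks*, Automatica 112 (2020), 108655. Statements and section numbers refer to arXiv:1902.10869.

[2] G. Bianchin, Y.-C. Liu and F. Pasqualetti, *Secure navigation of robots in adversarial environments*, IEEE Control Systems Letters 4(1) (2020), 1–6.
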